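# Linear stability of planar AdS black holes with axionic charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldarelli, Christodoulou, Papadimitriou and Skenderis argued that hairy AdS₄ black branes with axion charge are dynamically stable precisely when their energy density is positive. We analyze the fully coupled perturbations of the electric and magnetic branes of their Theory II, at arbitrary wavenumber, scalar coupling and axion charge. Positive energy is neither necessary nor sufficient for stability. We derive the exact criterion for homogeneous perturbations. For all neutral solutions, and for one of the two charged branches, we prove that stability at every wavenumber is equivalent to the non-negativity of an explicit $2\times2$ determinant. In particular, the thermodynamically preferred Gubser–Rocha brane with linear axions is always stable. On the other branch we find magnetic branes that are thermodynamically stable but have a striped instability.

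## 1 Introduction

Black branes supported by linear axions [2, 3] are among the simplest holographic models of momentum relaxation. When a running scalar is included, exact electric [4] and magnetic [1] solutions exist for every value of a coupling $0<\xi<2$. The electric solution at $\xi=3/2$ is the axionic version of the Gubser–Rocha brane [5], a common model of strange metals. Such applications presuppose that the background is stable.

In [1] this question was addressed through an effective potential for the dual scalar operator, with the conclusion that stability is equivalent to positivity of the energy density $\varepsilon$. Later work on $\xi=3/2$ compared the free energies of the two branches and computed diffusion constants [6], and obtained quasinormal modes of the neutral solutions numerically [7].

Without axions, a necessary condition for radial stability with mixed boundary conditions is given in [8], and master equations are derived in [9]. Instabilities of the related STU branes are studied in [10]. Gubser and Mitra conjectured that dynamical and local thermodynamic stability of black branes coincide [11], but there are counterexamples [12]. To our knowledge, no proof of stability at finite wavenumber was available for the charged hairy branes with axions.

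The solutions are labeled by an axion charge $p$, a Maxwell charge $q$ and a hair parameter $v\neq0$. Their stability is controlled by

$$\Gamma=-v\left(\frac{\partial\varepsilon}{\partial v}\right)_{p,q}\tag{1.1}$$

and by the $2\times2$ Hessian $H$ of an off-shell free energy, given in (3.4) and (3.5). For both families, at any temperature $T>0$, we prove the following.

1. The brane is stable under homogeneous perturbations if and only if $\Gamma\ge0$.
2. If $\det H<0$, it is unstable at all sufficiently small wavenumbers $k\ne0$.
3. If $\det H\ge0$, and either $v>0$ or $q=0$, it is stable at every $k$ and in every polarization.
4. An open set of magnetic branes with $v<0$ and $H$ positive definite is unstable at finite $k$.

The third statement is the main result. The resulting classification is shown below.

| Solutions | Stable at $k=0$ | Stable at every $k$ |
|---|---|---|
| $v>0$, $\xi\ge3/2$ | always | always |
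| $v>0$ or $q=0$, any $\xi$ | iff $\Gamma\ge0$ | iff $\det H\ge0$ |
| $v<0$, $q\neq0$: electric with $\xi\ge1$, magnetic with $1\le\xi\le3/2$ | never | never |
| remaining solutions with $v<0$, $q\ne0$ | iff $\Gamma\geq0$ | $\det H\ge0$ is necessary, but not always sufficient |

We use the canonical energy of Hollands and Wald [13], extended to matter fields in [14] and to AdS in [15]. We evaluate it with a mass formula modeled on Geroch's monotonicity argument [16]. The new ingredients are a gauge in which the energy splits into a horizon term and a simple bulk term, and an estimate of the scalar–Maxwell mixing that is uniform in $k$.

Section 2 puts the two families in a common form, and section 3 introduces $H$. The canonical energy is computed in section 4. Section 5 proves the four statements and applies them to the phases found in [1], and section 6 discusses what remains open. Two appendices contain the link with exponential growth and an elementary estimate.

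## 2 The model and its planar black holes

We set $16\pi G_{\mathsf N}=\ell=1$ and write

$$\xi_1=\xi,\qquad \xi_2=2-\xi,\qquad \kappa=\xi_1\xi_2,\qquad \beta=3-2\xi,\qquad P=p^2/2 .$$

Theory II of [1] has the Lagrangian $R-\frac12(\partial\phi)^2-V-\frac12\sum_{I=1}^2(\partial\psi_I)^2-\frac14ZF^2$, with

$$V=-e^{-\xi_1\phi/\sqrt\kappa}\Big[\xi_2(2\xi_2-1)+4\kappa\, e^{\phi/\sqrt\kappa}+\xi_1(2\xi_1-1)e^{2\phi/\sqrt\kappa}\Big],\qquad Z=e^{-\xi_2\phi/\sqrt\kappa}.$$

As in [1], the metric, the axions and the gauge field obey Dirichlet conditions. The scalar $\phi$ obeys the triple-trace condition satisfied by the family under study.

**Exact solutions.** In terms of the parameters of [1], put $(r_1,r_2)=(r+v_{\mathsf e},r)$ for the electric family and $(r_1,r_2)=(r,r+v_{\mathsf m})$ for the magnetic one. Let $v=r_1-r_2$, so that $v=v_{\mathsf e}$ or $v=-v_{\mathsf m}$. Both families read

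$$ds^2=-\frac\Delta\Sigma dt^2+\frac\Sigma\Delta dr^2+\Sigma\,d\vec x^{\,2},\qquad \psi_I=px^I,\qquad \phi=\pm\sqrt\kappa\,\chi,\tag{2.1}$$

$$\Sigma=r_1^{\xi_1}r_2^{\xi_2},\qquad \chi=\log\frac{r_2}{r_1},\qquad \Delta=r_1r_2(G-P)-Cr_2,\qquad C=\frac{q^2}{2\xi v}.\tag{2.2}$$

The upper sign is the electric one. The function $G$, and a constant $\gamma$ used below, are

$$\begin{aligned}&\text{electric:}&&G=r_1^{2-\beta}r_2^\beta,&&\gamma=0,\\ &\text{magnetic:}&&G=r_1^2-\beta vr_1+\beta(1-\xi)v^2,&&\gamma=\beta(1-\xi)(2\xi-1).\end{aligned}$$

The energy density found in [1], and the quantity (1.1), become

$$\varepsilon(v)=2C+2(1-\xi)Pv+\tfrac23\gamma v^3,\qquad \Gamma=2C-2(1-\xi)Pv-2\gamma v^3.\tag{2.3}$$

**Notation.** We regard these expressions as functions of two independent variables $(r_1,r_2)$ at fixed $p,q$. We write $\nabla=(\partial_1,\partial_2)$ and $\partial=\partial_1+\partial_2$, and a prime denotes $d/dr$. We also need

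$$\sigma=\frac{\xi_1}{r_1}+\frac{\xi_2}{r_2},\qquad \tilde\sigma=\frac{\xi_2}{r_1}+\frac{\xi_1}{r_2},\qquad \varsigma=\frac1{r_2}-\frac1{r_1},\qquad n=(\xi_2r_1,-\xi_1r_2).$$

The vector $n$ is tangent to the curves of constant $\Sigma$. In both families $\Phi=r_1r_2G$ satisfies

$$\partial_1\Phi=\frac{2\xi_1\Phi}{r_1}-\gamma v^2r_2,\qquad \partial_2\Phi=\frac{2\xi_2\Phi}{r_2}+\gamma v^2r_1.\tag{2.4}$$

**Horizon data.** At the horizon $r=r_0$ let $(r_1,r_2)=(b,a)$, with $a,b>0$, and define

$$J=\Delta'(r_0)=4\pi T\,\Sigma(r_0),\qquad \mu=\frac qb,\qquad w=P+\frac{2C}b,\qquad u=r-r_0.$$

From (2.4) we find

$$(\Delta'-2\sigma\Delta)'=p^2+q^2/r_1^2.\tag{2.5}$$

Hence $U=\Delta/\Sigma$ is positive and increasing outside the horizon.

## 3 Black hole thermodynamics

Consider the function

$$\mathcal W=\varepsilon(v)+\sigma\Delta=\sigma\Phi+\tfrac23\gamma v^3-P(\xi_1r_1+\xi_2r_2)+\frac{q^2}{2r_1}.\tag{3.1}$$

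Differentiating with the help of (2.4) gives

$$\partial_i\mathcal W=\xi_i\,\partial\Big(\frac\Delta{r_i}\Big),\qquad \partial\mathcal W=-\Sigma V-p^2-\frac{q^2}{2r_1^2},\tag{3.2}$$

where the second identity is the Hamiltonian constraint of the background. Contracting the first identity with $n$, and comparing with (3.1), we get

$$n\cdot\nabla\mathcal W=\kappa\varsigma\Delta,\qquad \varsigma\,n\cdot\nabla\Delta=\Gamma.\tag{3.3}$$

By (3.2), the horizon $(b,a)$ is a critical point of the off-shell free energy $\mathcal F=\mathcal W-4\pi T\Sigma$. For a vector $c=(c_1,c_2)$ put

$$Z_i=\frac{c_i}{r_i},\qquad \bar Z=\tfrac12(\xi_1Z_1+\xi_2Z_2),\qquad Y=2\bar Z^2-\tfrac\kappa2(Z_2-Z_1)^2 .$$

We differentiate (3.2) once more and eliminate $\Phi$ and $\gamma$ through $\Delta=0$ and $\partial\Delta=J$. The Hessian of $\mathcal F$ at the horizon is then $H_q=H_*+2\mu^2bZ_1^2$, where

$$H_*(c)=2P\big(\xi_1bZ_1^2+\xi_2aZ_2^2\big)+\frac{2\kappa Ca}b(Z_2-Z_1)^2+JY.\tag{3.4}$$

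The boundary conditions let the electric charge density fluctuate, while they fix the magnetic field. Minimizing the Hessian of $\mathcal F-\mu q$ over $\delta q$ lowers $H_q$ by $\mu^2bZ_1^2$. The relevant Hessian is therefore

$$H=H_*+m\,\mu^2bZ_1^2,\qquad m=1\ \text{(electric)},\quad m=2\ \text{(magnetic)}.\tag{3.5}$$

Since $H>0$ in the direction $Z_1=Z_2$, the conditions $H\ge0$ and $\det H\ge0$ are equivalent.

Equations (3.3) and (3.4) also give

$$H_q(n,c)=\kappa\varsigma\,c\cdot\nabla\Delta,\qquad H_q(n)=\kappa\Gamma,\qquad \Gamma=2(\xi_1a+\xi_2b)w-2J.\tag{3.6}$$

By (3.3), the equation of state $\varepsilon(s,q)$ is obtained by extremizing $\mathcal W$ along $n$. It follows that $H\ge0$ holds exactly when $\Gamma>0$ and $\varepsilon$ has a non-negative Hessian. The variables of this Hessian are $(s,q)$ for electric branes and $s$ alone for magnetic ones.

For the electric family let $h=b/a$ and $\hat P=P/G(r_0)$. Then $\det H$ is a positive multiple of

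$$\mathcal D=6-2\xi-\beta h-\frac{\hat P}h\Big(\hat P+2+2\xi_2(h-1)\Big).\tag{3.7}$$

## 4 Boundary conditions and the canonical energy

### 4.1 The stability criterion

We place the brane on a flat torus compatible with the wavevector, and denote averages over the torus by $\langle\cdot\rangle$. The initial data that are even under time reversal are the spatial metric, $\phi$, $\psi_I$, and a divergence-free density $\pi^i$. This density is the electric displacement for the electric family and the magnetic field for the magnetic one. The odd data are the conjugate momenta.

The conserved canonical energy is the sum of a potential part $\mathcal U$ from the even data and a kinetic part $\mathcal K$ from the odd data [13, 17]. Here $\mathcal U$ is the second order term of $E-TS$ along a family of time-symmetric solutions of the constraints, with fixed total charge and a minimal inner boundary. At $k=0$ one also imposes $\delta S=0$, which is equivalent to $\delta E=0$.

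Following [13], we call the brane stable at wavenumber $k$ if the canonical energy is non-negative there. Appendix A shows that $\mathcal K\ge0$, so the criterion is $\mathcal U\ge0$. It also shows that this excludes growing modes, and that the negative directions found below lead to exponential growth. As usual, we take for granted that the linearized initial boundary value problem is well posed.

### 4.2 A mass formula

We write general even data as

$$g=\frac\Sigma Ddr^2+\Sigma\,\hat g_{AB}dx^Adx^B,\qquad \det\hat g=1,\qquad \pi^r=q+e.\tag{4.1}$$

The fields $\Sigma$ and $\phi$ are parameterized as in (2.1) and (2.2) by two functions $r_i(r,x)$. The horizon is at $r=r_0$, where $D=0$. The expansions of [1], with the sources fixed, translate into

$$r_i=r+r_i^{(0)}(x)+O(r^{-2}),\qquad D=\Delta(r_1,r_2)+O(r),\qquad \delta\hat g,\ \delta\psi_I=O(r^{-3}).\tag{4.2}$$

The absence of a $1/r$ term in $r_1-r_2$ is the triple-trace condition. At infinity $e$ has a finite limit, which vanishes for the magnetic family.

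At the horizon, $\delta r_i$, $\delta\Sigma'$, $\delta D/\Delta$, $\delta\hat g$, $\delta\psi_I$ and $e$ have limits. The corrections are $O(u^\nu)$ for some $\nu>0$ and may be differentiated. This class allows both smooth data and the horizon behavior of growing modes.

Multiplied by $\Sigma$, the Hamiltonian constraint reads

$$\Big(\frac{D\Sigma'}\Sigma\Big)'+D\mathcal S+\Sigma V+\frac{(\pi^r)^2}{2r_1^2}+\det(\partial_A\psi_I)+\Theta=\hat R+\hat\nabla^2\log\frac D{\Sigma^2}.\tag{4.3}$$

Here $\mathcal S=\sum_i\xi_ir_i''/r_i$. With $N^2=D/\Sigma$ and norms taken in $\hat g$,

$$\Theta=\frac\kappa2|\hat\nabla\chi|^2+\frac{D|\pi^A|^2}{2r_1^2}+2|\hat\nabla\log N|^2+\frac D4|\hat g'|^2+\frac D2\psi_I'\psi_I'+\Big(\frac12|\hat\nabla\psi_I|^2-\det\partial_A\psi_I\Big).$$

Every term of $\Theta$ is non-negative. The right side of (4.3) averages to zero by the Gauss–Bonnet theorem, and $\langle\det\partial_A\psi_I\rangle=p^2$ is topological.

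With $L=\sum_i\xi_i(r_i'-1)/r_i$, define

$$\mathfrak m=\mathcal W-\frac{D\Sigma'}\Sigma-\Delta L=\varepsilon(v)+\sigma(\Delta-D)-(\Delta+D)L .$$

The limit of $\langle\mathfrak m\rangle$ at infinity is the mean holographic energy density. Indeed, in Fefferman–Graham gauge the data agree with an exact solution with $x$-dependent $v$, up to relative corrections $O(r^{-3})$. If the correction to $\log\Sigma$ is $\delta_3/r^3$, then both $\mathfrak m$ and the traceless stress tensor of [1] give $\varepsilon(v)+6\delta_3$. The remaining gauge freedom in (4.2) changes the limit of $\mathfrak m$ only by a divergence.

Combining (3.2) and (4.3) yields the exact identity

$$\langle\mathfrak m'\rangle=\Big\langle(D-\Delta)\mathcal S-\sum_{i,j}\xi_i\,\partial_j\Big(\frac\Delta{r_i}\Big)(r_i'-1)(r_j'-1)+\frac{(\pi^r)^2-q^2}{2r_1^2}+\Theta\Big\rangle.\tag{4.4}$$

Per unit area, therefore, $E-TS=\langle\mathcal F-\Delta L\rangle_{r_0}+\int\langle\mathfrak m'\rangle$. All integrals run over $r_0<r<\infty$.

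The horizon is a critical point of $\mathcal F$, and $\langle e\rangle=0$. So there are no linear terms, and second order corrections to the fields drop out. Let $\rho_i=\delta r_i$. For the amplitudes of a normalized Fourier mode we obtain

$$\begin{aligned}\mathcal U={}&\Big[\tfrac12H_q(\rho)-L\,\rho\cdot\nabla\Delta\Big]_{r_0}\\&+\int\Big[(\delta D-\rho\cdot\nabla\Delta)\mathcal S+\Delta\sum_i\frac{\xi_i\rho_i'^2}{r_i^2}-L\,\rho'\cdot\nabla\Delta+\frac{e^2}{2r_1^2}-\frac{2qe\rho_1}{r_1^3}+\Theta\Big].\end{aligned}\tag{4.5}$$

Any linearized solution of the constraints extends to second order by solving (4.3) for $D$. Thus (4.5) inherits the gauge invariance of $E-TS$.

### 4.3 A choice of gauge

We now show that one can set $\mathcal S=0$. A radial displacement $\eta(r)\cos kx$ preserves the form (4.1) when accompanied by $\delta x=\zeta(r)\sin kx$, with $\zeta'=k\eta/\Delta$ and $\zeta(\infty)=0$. It shifts $\rho_i$ by $\eta+kr_i\zeta/2$. We must therefore solve

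$$\Sigma'\eta''+k^2(\eta/U)'=-\Sigma\mathcal S.\tag{4.6}$$

The source is $O(u^{\nu-1})$ at the horizon and $O(r^{-3})$ at infinity. The exponents at the horizon are $1$ and $-k^2/(\sigma J)$. So there is a particular solution of order $u$, and a homogeneous solution $\eta_0\simeq u$. At infinity the lower order coefficients decay fast enough for $\eta'$ to have a limit for every solution.

As long as $\eta_0>0$, the inequality $U'>0$ implies that $\eta_0'\exp\int^rk^2/(\Sigma'U)$ is non-decreasing. The exponent converges at infinity, so $\eta_0'(\infty)>0$. By adding a multiple of $\eta_0$ we can therefore arrange $\eta'(\infty)=0$. Equation (4.6) then gives $\eta=\text{const}+O(r^{-2})$, and all the boundary conditions are preserved.

In this gauge introduce

$$c_i(r)=2r_i^2\int_r^\infty\frac{\rho_i}{r_i^3}\,dr,\qquad\text{so that}\qquad \rho_i=c_i-\tfrac12r_ic_i'.$$

Then $\mathcal S=-\frac12(\xi_1c_1+\xi_2c_2)'''$. The $c_i$ are bounded, so $\xi_1c_1+\xi_2c_2$ is constant. Hence there is a single function $\Psi=O(r^{-3})$ with

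$$c'=-2n'\Psi,\qquad \rho=c+n\Psi,\qquad \rho'=n\Psi'-n'\Psi,\qquad L=\kappa\varsigma\Psi.\tag{4.7}$$

By (3.6), the horizon term of (4.5) becomes $\frac12H_q(c)-\frac12\kappa\Gamma\Psi^2$. By (3.3), the two bulk terms containing $\rho'$ add up to

$$\kappa\Big[2\Delta\Psi'^2-\Delta(\tilde\sigma\Psi^2)'-\tfrac12\Gamma(\Psi^2)'+\varsigma\,(n'\cdot\nabla\Delta)\Psi^2\Big].$$

The $\Gamma$ terms cancel on integration. After integrating by parts, the coefficient of $\kappa\Psi^2$ is

$$\tilde\sigma\Delta'+\varsigma\,n'\cdot\nabla\Delta=\frac{2(r_1\partial_1+r_2\partial_2)\Delta}{r_1r_2}=8G-4P,$$

by Euler's theorem for homogeneous functions. We arrive at

$$2\,\mathcal U=H_q\big(c(r_0)\big)+4\kappa\int\Big[\Delta\Psi'^2+(4G-2P)\Psi^2\Big]+\int\Big[\frac{e^2}{r_1^2}+2qe\Big(\frac{c_1}{r_1^2}\Big)'+2\Theta\Big],\tag{4.8}$$

where

$$4G-2P=\frac{4\Delta}{r_1r_2}+2\Big(P+\frac{2C}{r_1}\Big).\tag{4.9}$$

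This formula holds for both families, for all $k$, and for both the scalar and the vector sector.

## 5 Stability and phase structure

### 5.1 Homogeneous perturbations

At $k=0$ we have $e=0$. The condition $\delta S=0$ makes $\rho(r_0)$, and hence $c(r_0)$, a multiple of $n$. The first term of (4.8) is then a non-negative multiple of $\Gamma$.

If $\Gamma\ge0$, then $w>0$ by (3.6). The quantity $P+2C/r_1$ lies between $w$ and $P$, so (4.9) is non-negative and $\mathcal U\ge0$.

If $\Gamma<0$, take the constant vector $\rho=n(r_0)$ and solve the constraint for $\delta D$. This gives $\Psi=0$ and $2\,\mathcal U=\kappa\Gamma<0$. Statement 1 follows.

### 5.2 Long wavelengths

Suppose that $H(c)<0$ for some $c$. In the spirit of [13], we modulate this thermodynamic variation slowly. Take $\rho=c$ independent of $r$, and $\delta\hat g=\delta\psi_I=\pi^A=0$. Take $e=\mu c_1$ for electric branes and $e=0$ for magnetic ones. For $\omega=\delta\log(D/\Sigma^2)$, the linearization of (4.3) is

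$$(\sigma\Delta\omega)'+k^2\omega=\Big(\sigma\Sigma^2\,c\cdot\nabla\frac\Delta{\Sigma^2}\Big)'-\frac{qe}{r_1^2}\equiv j .$$

The source $j$ is smooth, independent of $k$, and $O(r^{-2})$. The regular solution obeys $|\sigma\Delta\omega|\le\int_{r_0}^r|j|$ for every $k$. The data thus satisfy (4.2), and $\delta\log N$ is bounded in $L^2(dr)$ uniformly in $k$. Equation (4.8) gives

$$2\,\mathcal U=H(c)+k^2\int\big[\kappa\,\delta\chi^2+4(\delta\log N)^2\big].$$

This is negative for small $k$, which proves statement 2.

### 5.3 Arbitrary wavenumber

Assume $H\ge0$. Then $\Gamma\geq0$, so it remains to treat $k\neq0$. If $q=0$, every term of (4.8) is non-negative. We may therefore assume $q\neq0$ and $v>0$, so that $C>0$ and $b>a$.

**The Maxwell field.** Gauss' law $e'+\partial_A\pi^A=0$ gives $|\pi^A|^2\ge e'^2/k^2$. For any function $\alpha(r)$, then,

$$2\Theta\ge k^2\kappa\,\delta\chi^2+2e'\alpha-k^2r_1^2\alpha^2/\Delta .$$

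We choose $\alpha=\lambda\alpha_0$, with $\lambda$ constant and

$$\alpha_0=\frac q{r_1^2}-\frac q{br_1}\ \ \text{(electric)},\qquad \alpha_0=\frac q{r_1^2}-\frac q{b^2}\ \ \text{(magnetic)}.$$

In both cases $e\alpha$ vanishes at the horizon and at infinity. Define $k_1>0$ by

$$\int\frac{r_1^2\alpha_0^2}\Delta=\frac{m\mu^2}{bk_1^2}.\tag{5.1}$$

We integrate $e'\alpha$ by parts and minimize pointwise over $e$. The last integral in (4.8) is then at least

$$k^2\kappa\int\delta\chi^2-\frac{m\mu^2}b\frac{k^2\lambda^2}{k_1^2}-I,\qquad I=\int r_1^2\Big[\Big(\frac{qc_1}{r_1^2}-\alpha\Big)'\Big]^2 .$$

To estimate $I$, apply the identity

$$r_1^2\Big[\Big(\frac f{r_1^2}\Big)'\Big]^2=\frac{f'^2}{r_1^2}-2\Big(\frac{f^2}{r_1^3}\Big)'-\frac{2f^2}{r_1^4}$$

to $f=c_1-\lambda$. In the electric case the additional cross term is a total derivative. In both cases

$$I\le\frac{\mu^2}b\Big[(2-m)c_1^2+m(c_1-\lambda)^2\Big]_{r_0}+\int\frac{q^2c_1'^2}{r_1^2}.$$

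Since $\xi_2v\le2r_1$, equations (4.7) and (4.9) give

$$\frac{q^2c_1'^2}{r_1^2}=\frac{8\kappa\xi_2Cv}{r_1^2}\Psi^2\le\frac{16\kappa C}{r_1}\Psi^2\le4\kappa(4G-2P)\Psi^2.$$

The bulk term of (4.8) absorbs this contribution, and we are left with

$$2\,\mathcal U\ge\Big[H(c)-\frac{m\mu^2}b\Big((c_1-\lambda)^2+\frac{k^2\lambda^2}{k_1^2}\Big)\Big]_{r_0}+k^2\kappa\int\delta\chi^2.$$

Now put $\theta=k^2/(k^2+k_1^2)$ and $\lambda=(1-\theta)c_1(r_0)$. Using $k^2\ge\theta k_1^2$, we find

$$2\,\mathcal U\ge(1-\theta)\,H\big(c(r_0)\big)+\theta\Big[H_*\big(c(r_0)\big)+\kappa k_1^2\int\delta\chi^2\Big].\tag{5.2}$$

It suffices to show that the square bracket, which no longer contains $k$, is non-negative.

**The horizon term.** Since $b>a$, (3.4) implies that at the horizon

$$H_*\ge\kappa aw(Z_2-Z_1)^2+JY\ge\max(0,J-2aw)\,Y.\tag{5.3}$$

The second step uses $\kappa(Z_2-Z_1)^2\ge-2Y$.

Next regard $Z_i=c_i(r)/r_i$ and $Y$ as functions of $r$. By (4.7),

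$$r_1Z_1'=-Z_1-2\xi_2\Psi,\qquad r_2Z_2'=-Z_2+2\xi_1\Psi,\qquad \delta\chi=Z_2-Z_1-2\Psi.$$

These relations give

$$Y'=\frac{\kappa\tilde\sigma}2\,\delta\chi^2-\frac{2\xi_1}{r_1}(\bar Z+\xi_2\Psi)^2-\frac{2\xi_2}{r_2}(\bar Z-\xi_1\Psi)^2.$$

Now $Y(\infty)=0$ and $\tilde\sigma$ is decreasing, so $Y(r_0)\ge-\frac12\kappa\tilde\sigma(r_0)\int\delta\chi^2$. Therefore

$$H_*\ge-\kappa k_2^2\int\delta\chi^2,\qquad k_2^2=\frac12\Big(\xi_1+\xi_2\frac ab\Big)\max\Big(0,\frac Ja-2w\Big).\tag{5.4}$$

Appendix B shows that $k_2\le k_1$ in both families. Both terms in (5.2) are thus non-negative, which proves statement 3.

### 5.4 A striped instability

The restriction $v>0$ cannot simply be dropped. The mechanism is a violation of the AdS₂ Breitenlohner–Freedman bound at finite momentum, known in other magnetic branes from [18].

Consider the magnetic family with $\xi<1$, and use the scaling symmetry to set $b=1$. Then

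$$w=2G(r_0)-P,\qquad J/a-w=1-\beta(1-\xi)v^2.$$

There is an extremal solution with $J=w=0$ at $v=-v_0$, where $v_0=[\beta(1-\xi)]^{-1/2}$. Near it, $(J,w)$ are good coordinates on the family. This solution has $q^2=\xi v_0P$. By (2.5), $\Delta=\Delta_2u^2+O(u^3)$ with $\Delta_2=P(1+\xi v_0/2)$.

We leave the metric unperturbed and take $\delta\chi=X$ and $e$ of compact support in $u>0$. The Hamiltonian constraint is solved by a longitudinal axion perturbation $y=\partial_x\delta\psi_1$, with

$$p\,y=-(\kappa\Delta\varsigma X)'-qe/r_1^2.$$

Inserting $\rho=-nX/2$ in (4.5) gives

$$\begin{aligned}2\,\mathcal U=\int\Big[&\kappa\Delta X'^2+\kappa\big(k^2+4G-2P-(\tilde\sigma\Delta)'\big)X^2+\frac{2\xi_2qeX}{r_1^2}\\&+\frac1{r_1^2}\Big(e^2+\frac{\Delta e'^2}{k^2}\Big)+y^2+\frac{\Delta y'^2}{k^2}\Big].\end{aligned}$$

On the extremal solution, rescale the profiles towards $u=0$ at fixed $L^2$ norm. In this limit $y\to-qe/p$ and

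$$2\,\mathcal U\to\int\Big[\kappa(\Delta_2u^2X'^2+k^2X^2)+2\xi_2qeX+\frac{\Delta_2}P\Big(e^2+\frac{\Delta_2u^2e'^2}{k^2}\Big)\Big].$$

The ratio $\int u^2X'^2/\int X^2$ can be made arbitrarily close to Hardy's constant $1/4$. Choose $k^2=\Delta_2/4$ and $e=-\xi_2qPX/(2\Delta_2)$. Then $2\,\mathcal U/\int X^2$ approaches

$$\frac{\kappa P^2}{2\Delta_2}\Big[\big(1+\tfrac12\xi v_0\big)^2-\xi_2v_0\Big].$$

For $\xi=1/4$ we have $v_0^2=8/15$, and the bracket equals $\frac{121}{120}-\sqrt{6/5}<0$.

Fix one pair of profiles with negative energy. By continuity, its energy remains negative on all nearby backgrounds. At $J=0$, (3.6) shows that $H=H_q$ is diagonal in the basis $n$, $(1,1)$. Its entries are $2\kappa(\xi_1a+\xi_2b)w$ and $\sigma\Delta''>0$. Take $w>0$ small, and then $J>0$ smaller still. The resulting branes have $T>0$, positive definite $H$, and a negative direction of $\mathcal U$. These conditions are open, which proves statement 4.

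### 5.5 Consequences for the phase structure

**Couplings $\xi\ge3/2$.** For $v>0$, appendix B gives $J\le2aw$, so $H\ge H_*\ge0$ by (5.3). All these branes are stable at every wavenumber. They include the branch of the axionic Gubser–Rocha model that has the lower free energy [6]. Its energy density is negative whenever $q^2<\frac34p^2v^2$, so $\varepsilon>0$ is not necessary for stability.

**Homogeneous instabilities.** For $v<0$ and $q\ne0$, (2.3) gives $\Gamma<0$ if $\xi\ge1$ in the electric family, or if $1\le\xi\le3/2$ in the magnetic one. This is the third row of the table.

Neutral members of the electric family have $\Gamma=-\varepsilon$. Those with positive energy are all unstable, so $\varepsilon>0$ is not sufficient even at $k=0$.

**Phases at $\xi=1$.** Here $\Gamma=\varepsilon=q^2/v$, and the criterion of [1] is correct for homogeneous perturbations. In particular, the branch called orange in [1] is unstable.

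The other two branches have $v>0$. At fixed charges, their specific heat is positive where $T$ decreases with $v$, which is the blue branch. It is negative on the red branch. The red branes are therefore unstable despite their positive energy. The magnetic blue branes are stable at all wavenumbers, down to the temperature $T_c$ at which the two branches meet.

By (3.7), the electric branes with $v>0$ are stable exactly when

$$h+\hat P\le2\sqrt h .$$

At $T_c$ the form $H_q$ has a null vector. This vector has $Z_1\neq0$, since $H_q=2aG(r_0)Z_2^2$ on $Z_1=0$. Hence $\det H<0$ at $T_c$, and the electric blue branch loses stability strictly above it. The zeroth order transition found in [1] for electric branes thus connects two unstable solutions.

## 6 Discussion

Our analysis leads to three conclusions.

- Homogeneous stability is governed by $-v\,\partial_v\varepsilon$ rather than by $\varepsilon$.
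- For $v>0$ or $q=0$, homogeneous stability together with local thermodynamic stability is equivalent to full linear stability.
- For charged branes with $v<0$, these two conditions can hold while the brane is unstable to stripes.

The disagreement with [1] appears to originate in the superpotential, which is expanded there to first order in the deviation from the background. The asymptotics allow a second order coefficient that behaves as $1/\phi$. Such a term shifts the mass in the effective potential, and it must be fixed by a condition at the horizon.

Several questions remain open. For the last row of the table we have not located the boundary of the stable region at finite $k$. In particular, we do not know whether $\det H\ge0$ suffices for charged electric branes with $v<0$ and $\xi<1$. We have not treated the charged hairy branes of Theory I of [1]. Decay of perturbations and the endpoints of the instabilities also require other methods.

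## Appendices

### A Kinetic energy and exponential growth

The arguments of this appendix are adapted from [17, 19].

**Positivity.** The kinetic energy is $\int N\sqrt g\,(K_{ij}K^{ij}-K^2)$ plus squares of the matter momenta. A change of slicing $t\to t+\tau$ leaves it invariant. It sets $K=0$ provided

$$(\Sigma U^{3/2}\tau')'-k^2U^{1/2}\tau=-\Sigma K.$$

The operator on the left is negative definite, and there is a solution that is bounded at the horizon and decays at infinity. In this maximal gauge $\mathcal K$ is a sum of squares.

Suppose that $\mathcal U\ge0$. The conserved energy of a growing mode tends to zero as $t\to-\infty$, so it vanishes. Then $\mathcal K=0$ at all times, and the configuration is static up to diffeomorphisms. The mode is therefore pure gauge.

**Cutting off at the horizon.** The data of section 5.4 vanish near the horizon. Those of sections 5.1 and 5.2 can be modified to do so, at fixed $k$.

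First reparameterize $x$ near the horizon so that $\delta\Sigma=O(u)$. Multiply $\delta\log r_i$, $\delta\hat g$, $\delta\psi_I$ and $e$ by $f(\nu\log(u/u_0))$, where $f$ is a smooth step from $0$ on $(-\infty,-1]$ to $1$ on $[0,\infty)$. Then solve the constraints again for $\pi^A$ and $\delta D$.

The source for $\delta D$ changes by a bounded function supported in $u<u_0$. So $\sigma\delta D$ changes by $O(\min(u,u_0))$. In (4.3), the terms quadratic in radial derivatives carry a factor $D=O(u)$, and the cutoff contributes $O(\nu)$ through them. All other changes vanish as $u_0\to0$. Thus $\mathcal U$ stays negative for small $\nu$ and $u_0$.

**Growth.** Let $Q_0$ be such a configuration, with $\delta\pi^i$ represented by a vector potential. Then $\int\sqrt g\,N^{-1}|Q_0|^2<\infty$. By the Cauchy–Schwarz inequality in the maximal gauge, the symplectic pairing $\Omega(\cdot,Q_0)$ is bounded in the norm defined by $\mathcal K$. Hence $\Omega(\cdot,Q_0)=2\mathcal K(\cdot,\Xi_0)$ for some $\Xi_0$ in the completion of the space of momenta.

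Evolve $Q_0$ with momentum $\Pi(0)=0$, and let $\mathcal E<0$ be the conserved energy. Put $\Xi=\Xi_0+\int_0^t\Pi\,dt$ and $M=\mathcal K(\Xi,\Xi)$. Hamilton's equations give

$$\dot M=2\mathcal K(\Pi,\Xi)=\Omega(\Pi,Q),\qquad \ddot M=2\mathcal K-2\,\mathcal U=4\mathcal K-2\mathcal E,\qquad \dot M^2\le4\mathcal KM.$$

For $t>0$ it follows that $\dot M>0$ and $M\ddot M-\dot M^2>0$. So $\log M$ is increasing and convex. Both $M$ and the gauge invariant quantity $\mathcal K\ge\dot M^2/4M$ then grow at least exponentially.

### B Proof of $k_2\le k_1$

Let $v>0$ and $C\ge0$. Write $G_0=G(r_0)$ and $\Lambda=J/a-2w$. Then $C=b(G_0-P)$, and (5.4) gives $k_2^2\le\max(0,\Lambda)$.

**Electric solutions.** Here $h>1$, $0\le\hat P\le1$ and

$$\Lambda=G_0(\beta h+2\xi-4+\hat P).$$

For $\xi\ge3/2$ this gives $\Lambda\le G_0\beta(h-1)\le0$, so $k_2=0$.

For $\xi<3/2$, the hypothesis $\mathcal D\ge0$ and the bound $2\xi_2>1$ imply $\beta h+2\xi\le6-\hat P$. Hence $k_2^2\le2G_0$. On the other hand $G/r_1^2=(r_2/r_1)^\beta$ is increasing, so

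$$\Delta\ge r_1r_2(G-G_0)\ge G_0\,r_1r_2\,\frac{r_1^2-b^2}{b^2}\ge2G_0u^2.$$

Equation (5.1) then gives

$$\frac1{k_1^2}=b\int\frac{u^2}{r_1^2\Delta}\le\frac1{2G_0},$$

and therefore $k_2\le k_1$.

**Magnetic solutions.** Scale to $b=1$, so that $v=1-a$ and $0<a<1$. With $d=2-\beta v$,

$$\Delta=u(u+a)\big[(u+1)(u+d)+C\big],\qquad \Lambda=d-2G_0-C\le(2-d)(d-a).$$

Thus $k_2=0$ unless $a<d<2$. In particular, $\Lambda\le0$ for $\xi\ge3/2$.

Suppose that $a<d<2$. Since $\xi_1+\xi_2a=(1+a+d)/2$,

$$k_2^2\le\tfrac14(2-d)(d-a)(1+a+d)\le\tfrac14d(2-d)(1+d)\le\tfrac34\min(1,d).$$

On the other hand, (5.1) gives

$$\frac2{k_1^2}=\int_0^\infty\frac{u^2(u+2)^2}{(u+1)^2\Delta}\,du\le\frac1{\min(1,d)}\int_0^\infty\frac{(u+2)^2}{(u+1)^4}\,du=\frac7{3\min(1,d)}.$$

Hence $k_1^2\ge\frac67\min(1,d)>k_2^2$.
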